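\documentclass[a4paper,12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newcommand{\Inv}{\operatorname{Inv}}
\def\ge{\geqslant}
\def\le{\leqslant}
\def\<{\langle}
\def\>{\rangle}
\def\a{\alpha}
\def\D{\Delta}
\def\e{\epsilon}
\def\s{\sigma}
\def\l{\lambda}
\def\ZZ{\mathbb Z}
\def\FF{\mathbb F}
\def\RR{\mathbb R}
\def\LL{\mathbb L}
\def\co{\mathcal O}
\def\cb{\mathcal B}
\def\tW{\tilde W}
\def\hW{\hat W}
\def\tw{\tilde w}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section}

\begin{document}

\title{Fundamental elements and returning roots}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Nie proved that the fundamental, the $P$-fundamental and the straight elements
of an Iwahori--Weyl group are the same. We prove this by computing one power of
one element of the Iwahori double coset. The argument needs neither induction
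nor the theory of minimal length elements. The same computation gives short
proofs of Nie's converse to the Hodge--Newton decomposition and of his
description of the minimal elements of a loop group.
\end{abstract}
\maketitle

\section{Introduction}

The minimal $p$-divisible groups of Oort \cite{O} are determined up to
isomorphism by their $p$-kernels. In a loop group, a similar rigidity is shown
by the fundamental elements of G\"ortz, Haines, Kottwitz and Reuman
\cite{GHKR}, which Viehmann and Wedhorn \cite{VW} used to find minimal
Ekedahl--Oort strata. Nie \cite{N} determined all fundamental elements, using
the structure of conjugacy classes in affine Weyl groups. The aim of this note
is to give a direct proof of his theorem and of two companion results.

\medskip

Let $\FF$ be an algebraic closure of $\FF_q$. Let $\co$ be either $\FF[[\e]]$
or the ring of Witt vectors of $\FF$, with $\e=p$ in the second case. Write
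$\LL$ for its fraction field and $\s$ for the $q$-Frobenius. Let $G$ be a
connected reductive group over $\co^\s$, with a maximal torus and a Borel
subgroup $T\subset B$ over $\co^\s$. Put $K=G(\co)$, and let $K_1$ and $I$ be
the preimages of $1$ and $B(\FF)$ under $K\to G(\FF)$. Let $W$ be the absolute
Weyl group and $\tW=X_*(T)\rtimes W$ the Iwahori--Weyl group. Parabolic and
Levi subgroups are always assumed to contain $T$.

An element $\tw\in\tW$ is \emph{fundamental} if $I\tw I$ is a single
$I$-$\s$-conjugacy class. It is \emph{straight} if
$(I\tw\s I)^n=I(\tw\s)^nI$ for all $n\ge1$. For a Levi subgroup $L$ put
$I_L=I\cap L(\LL)$, and let
\[
\psi_{L,\tw}\colon I_L\tw\s(I_L)/_\s I_L\longrightarrow I\tw I/_\s I
\]
be the map on $\s$-conjugacy classes given by inclusion. The notions of
$P$-alcove and $P$-fundamental element are recalled in \S\ref{levi}. The
starting point of \cite{N}, and ours, is the following result.

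\begin{thm}[{\cite[Theorem 2.1.2]{GHKR}, \cite[\S\S3.3--3.4]{GHN}}]\label{known}
Let $P=MN$ be a parabolic subgroup and $\tw\in\tW$.\footnote{The group is split
in \cite{GHKR} and semisimple in \cite{GHN}. Part (a) passes from $G_{\rm ad}$
to $G$ by \eqref{Z} below, since $I_{\rm ad}$ is the product of
$T_{\rm ad}(\co)$ and the image of $I$. Part (b) follows from (a) and Lang's
theorem for $I_M$; see also \cite[Lemma 6.4]{V}.}

(a) If $\tw$ is a $P$-alcove element, then $\psi_{M,\tw}$ is surjective.

(b) If $\tw$ is $P$-fundamental, then it is fundamental.
\end{thm}

Nie proved a converse to each part. We keep the numbers that his theorems have
in the arXiv version of \cite{N}. Call $\tw$ \emph{$L$-permissible} if $L$ is
the centralizer of a cocharacter of $T$ fixed by the linear part of $\tw\s$.

\begin{thm}[Nie]\label{bij}
Let $\tw$ be $L$-permissible. The map $\psi_{L,\tw}$ is bijective if and only
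if there is a parabolic subgroup $P=MN$ with $M\subset L$ for which $\tw$ is a
$P$-alcove element.
\end{thm}

The second converse is the main theorem.

\begin{thm}[Nie]\label{fund}
For $\tw\in\tW$ the following conditions are equivalent:

(a) $\tw$ is fundamental;

(b) $\tw$ is $P$-fundamental for some parabolic subgroup $P$;

(c) $\tw$ is straight.
\end{thm}

An element $g\in G(\LL)$ is \emph{minimal} if all elements of $K_1gK_1$ are
$K$-$\s$-conjugate. The third theorem is the analogue of Oort's result.

\begin{thm}[Nie]\label{minele}
The minimal elements of $G(\LL)$ are the $K$-$\s$-conjugates of the lifts of
fundamental elements. If $G$ is split, the minimal elements in any
$\s$-conjugacy class form exactly one $K$-$\s$-conjugacy class.
\end{thm}

In \cite{N}, Theorem \ref{fund} is obtained from Deligne--Lusztig reduction,
the theorem of He and Nie \cite{HN} on minimal length elements, and a dimension
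count in a reductive quotient. We replace all three by the following
observation. If $\tw$ is not straight, then along some $\tw\s$-orbit an affine
root turns from negative to positive and later back to negative. Multiply
$\tw\s$ by an element of the first positive root group in this string. A
suitable power of the product then lies in a different double coset from the
same power of $\tw\s$, so the two elements are not conjugate under $I$. This is
Lemma \ref{key}. The complete proof of Theorem \ref{fund} consists of
\S\ref{return} and the first proof in Section \ref{secfund}.

For Theorem \ref{bij} we keep Nie's plan of induction on the length, including
an orthogonality argument from \cite[\S4.4]{GHN}. His case-by-case reduction
becomes the single Lemma \ref{shift}. The theorem on minimal length elements is
replaced by Lemma \ref{average}, which uses Krasnosel'skii--Mann averaging as a
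discrete substitute for the gradient flow of \cite{HN}; see \cite{M} for
related geometric arguments.

The combinatorial Lemma \ref{str} is of a familiar kind. Compare
\cite[\S4]{M} and \cite[Proposition 3.11]{S}; the latter refers to \cite{N} for
the link with $I$-$\s$-conjugacy. Straightness is also studied through double
cosets of powers in \cite[\S5]{BPR}, in connection with tidy subgroups.

As in \cite{N}, Theorem \ref{known} is quoted for the implications that were
already known. The converses use only the standard facts listed in
\S\S\ref{roots}--\ref{groups}. The extra inputs for Theorem \ref{minele} are
stated before its proof. We do not revisit the remaining results of \cite{N}.

\section{Preliminaries}

\subsection{}\label{roots}
Let $\Phi\supset\Phi^+$ be the roots of $T$ in $G$ and in $B$, and let
$V=X_*(T)\otimes\RR$. The group $\hW=\tW\rtimes\<\s\>$ acts on $V$ by affine
maps, $\mu(\e)$ acting as translation by $\mu$. Write $\bar z$ for the linear
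part of $z\in\hW$. The linear parts form a finite group, and we fix an inner
product $(\,,)$ invariant under it.

An \emph{affine root} is a function $a(\xi)=k-\<\a,\xi\>$ on $V$, with
$\a\in\Phi$ and $k\in\ZZ$. We write $\<a,v\>=\<\a,v\>$ and $za=a\circ z^{-1}$,
so that
\[
a(\xi+v)=a(\xi)-\<a,v\>,\qquad \<za,\bar zv\>=\<a,v\>.
\]
The zero set of $a$ is a \emph{wall}, and $s_a$ is the reflection in it. These
reflections generate the affine Weyl group $W^a\subset\tW$. Let $\D$ be the
alcove on which $-1<\a<0$ for all $\a\in\Phi^+$, and let $S^a$ be the set of
reflections in its walls. We write $a>0$ or $a<0$ according to the sign of $a$
on $\D$. The set of \emph{inversions} of $z\in\hW$ is
\[
\Inv(z)=\{a;\ a>0,\ z^{-1}a<0\}.
\]
Its cardinality $\ell(z)$ is the number of walls between $\D$ and $z\D$. If
$\ell(xz)=\ell(x)+\ell(z)$, then $\Inv(xz)=\Inv(x)\sqcup x\Inv(z)$.

Let $y\in\hW$, and choose $d\ge2$ with $\bar y^d=1$. Then $y^d$ acts as a
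translation, by a vector which we write as $d\nu_y$. The vector $\nu_y$ is
independent of $d$ and fixed by $\bar y$, and
$\nu_{x^{-1}yx}=\bar x^{-1}\nu_y$.

\subsection{}\label{levi}
For $v\in V$ put $\Phi_v=\{\a\in\Phi;\ \<\a,v\>=0\}$. Let $P_v=M_vN_v$ be the
parabolic subgroup for which $M_v$ has the roots $\Phi_v$ and $N_v$ has the
roots positive on $v$. Put $I_v=I_{M_v}$. We call $y\in\hW$ a
\emph{$v$-alcove element} if
\[
\bar yv=v\quad\text{and}\quad \<a,v\>\ge0\ \text{ for all }a\in\Inv(y).
\]
In the notation of \cite{GHKR,N}, the second condition says that
$y\D\ge_\a\D$ for every root $\a$ of $N_v$. An element $\tw\in\tW$ is a
\emph{$P$-alcove element} if $\tw\s$ is a $v$-alcove element for some $v$ with
$P=P_v$. It is \emph{$P$-fundamental} if in addition $\tw\s$ normalizes $I_v$.

\subsection{}\label{groups}
We work in $\hat G=G(\LL)\rtimes\<\s\>$, where $\s$-conjugation of $g$ becomes
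ordinary conjugation of $g\s$. A lift of $z\in\hW$ is denoted by $\dot z$. We
have the Bruhat decomposition $\hat G=\bigsqcup_{z\in\hW}IzI$, see \cite{T}.
For $s\in S^a$, the product $IzI\cdot IsI$ is $IzsI$ if $\ell(zs)>\ell(z)$ and
$IzsI\cup IzI$ otherwise, and likewise on the left. Consequently $\tw$ is
straight if and only if $y=\tw\s$ satisfies $\ell(y^n)=n\ell(y)$ for all
$n\ge1$.

Let $e_\a$ be a parametrization over $\co$ of the root subgroup of $\a$. For
$a=k-\a$ put $U_a=e_\a(\e^k\co)$ and $U_a^*=e_\a(\e^k\co^\times)$. Conjugation
by $\dot z$ carries $U_a$ and $U_a^*$ to $U_{za}$ and $U_{za}^*$. The group
$U_a$ lies in $I$ if $a>0$, in $K$ if $a(0)\ge0$, and in $K_1$ if $a(0)>0$.
Finally, the identity
\[
\begin{pmatrix}1&t\\0&1\end{pmatrix}=
\begin{pmatrix}1&0\\t^{-1}&1\end{pmatrix}
\begin{pmatrix}0&t\\-t^{-1}&0\end{pmatrix}
\begin{pmatrix}1&0\\t^{-1}&1\end{pmatrix}
\]
in $SL_2$ shows that
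\begin{equation}\label{sl2}
U_a^*\subset U_{-a}\,\dot s_aT(\co)\,U_{-a}.
\end{equation}

\subsection{}\label{return}
Let $\tw\in\tW$ and $y=\tw\s$. We say that $a\in\Inv(y)$ is \emph{returning} if
$y^na<0$ for some $n\ge1$.

\begin{lem}\label{str}
(a) Every $a\in\Inv(y)$ with $\<a,\nu_y\>\le0$ is returning.

(b) $\tw$ is straight if and only if $y$ has no returning inversion.
\end{lem}

\begin{proof}
(a) With $d$ as in \S\ref{roots}, we have $y^{d-1}a=y^{-1}a+d\<a,\nu_y\><0$.

(b) Each step of the sequence $(y^i\D)_{i\in\ZZ}$ crosses $\ell(y)$ walls, and
$\ell(y^n)$ counts the walls crossed an odd number of times in $n$ consecutive
steps. So $\tw$ is straight if and only if no wall is crossed twice. The sign
of $a$ on $y^i\D$ is the sign of $y^{-i}a$. Hence a wall is crossed twice
exactly when some sequence $(y^ia)_{i\in\ZZ}$ changes sign twice. After
replacing $a$ by a suitable $\pm y^ia$, this means that $a$ is a returning
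inversion.
\end{proof}

All three theorems rest on the next computation.

\begin{lem}\label{key}
Let $a\in\Inv(y)$ be returning, and let $n\ge1$ be least such that $b=y^na$ is
negative. For $u\in U_a^*$ we have
\[
u\dot y\in IyI\qquad\text{and}\qquad (u\dot y)^{n+1}\in I\,s_by^{n+1}I.
\]
\end{lem}

\begin{proof}
Put $u_i=\dot y^iu\dot y^{-i}\in U^*_{y^ia}$. Then
\[
(u\dot y)^{n+1}=u_0\cdots u_{n-1}\cdot u_n\,\dot y^{n+1},
\]
and $u=u_0,\dots,u_{n-1}$ lie in $I$ by the choice of $n$. Apply \eqref{sl2} to
$u_n\in U_b^*$. The left factor from $U_{-b}$ lies in $I$, since $-b>0$. Moved
past $\dot y^{n+1}$, the right factor lies in $U_{-y^{-1}a}$. This group is
also contained in $I$, since $y^{-1}a<0$.
\end{proof}

\section{Proof of Theorem \ref{bij}}

For $\l\in V$ let $Z_\l\subset\hat G$ be the union of the cosets
$M_\l(\LL)\dot z$ with $z\in\hW$ and $\bar z\l=\l$. It is a subgroup, and
$\dot xZ_\l\dot x^{-1}=Z_{\bar x\l}$ for $x\in\hW$. The Bruhat decomposition of
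$M_\l(\LL)$, taken with respect to the Iwahori subgroups $I_\l$ and
$\dot zI_\l\dot z^{-1}$, gives
\begin{equation}\label{Z}
Z_\l\cap IzI=\begin{cases}I_\l\dot zI_\l&\text{if }\bar z\l=\l,\\
\emptyset&\text{otherwise.}\end{cases}
\end{equation}
Let $X_\l$ be the union of the $I$-conjugates of $Z_\l$. It is closed under
taking powers, and it meets $IzI$ only if $\bar z\l=\l$.

Call $y\in\tW\s$ \emph{$\l$-adapted} if it is a $v$-alcove element for some $v$
with $\Phi_v\subset\Phi_\l$. The main point is to show that $y$ is $\l$-adapted
whenever $IyI\subset X_\l$.

\begin{lem}\label{base}
If $IyI\subset X_\l$ and $y$ is a $\nu_y$-alcove element, then $y$ is
$\l$-adapted.
\end{lem}

\begin{proof}
We have $\bar y\l=\l$. Put $v=\nu_y+t\l$ with $t>0$ small. Then $\bar yv=v$,
$\Phi_v=\Phi_{\nu_y}\cap\Phi_\l$, and every root positive on $\nu_y$ is
positive on $v$. It remains to consider $a\in\Inv(y)$ with $\<a,\nu_y\>=0$.
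Such an $a$ is returning by Lemma \ref{str}(a). In the notation of Lemma
\ref{key}, the coset $Is_by^{n+1}I$ meets $X_\l$, so $\bar s_b\l=\l$. Hence
$\<a,\l\>=\<b,\l\>=0$, and $\<a,v\>=0$.
\end{proof}

\begin{lem}\label{shift}
Let $y=sz$ with $s\in S^a$ and $\ell(z)<\ell(y)$. If $IyI\subset X_\l$, then
$IzI\cdot IsI\subset X_{\bar s\l}$.
\end{lem}

\begin{proof}
Up to $I$-conjugacy, an element of $IzI\cdot IsI$ has the form $h\dot s$ with
$h\in IzI$. As $\dot sh\in IyI$, by \eqref{Z} we can write $\dot sh=gmg^{-1}$
with $g\in I$ and $m\in\dot yI_\l$. Put $g'=\dot s^{-1}g\dot s\in I\cup IsI$.
Then $h\in g'\dot zI$. If $g'$ were in $IsI$, this would give $h\in IyI$, which
is false. So $g'\in I$, and
$h\dot s=g'(\dot s^{-1}m\dot s)g'^{-1}\in X_{\bar s\l}$.
\end{proof}

If $y=xz$ with $x\in W^a$ and $\ell(y)=\ell(x)+\ell(z)$, we call $zx=x^{-1}yx$
a \emph{cyclic shift} of $y$. It may be shorter than $y$.

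\begin{lem}\label{average}
Every $y\in\tW\s$ is carried by finitely many cyclic shifts to an element $y'$
which is a $\nu_{y'}$-alcove element.
\end{lem}

\begin{proof}
The affine map $A(\xi)=\frac23\xi+\frac13y\xi$ is bijective, as $-2$ is not an
eigenvalue of $\bar y$. Avoiding countably many hyperplanes, choose
$\xi_0\in\D$ such that no $\xi_i=A^i\xi_0$ lies on a wall. Define $x_i\in W^a$
by $\xi_i\in x_i\D$, and put $y_i=x_i^{-1}yx_i$. Thus $y_0=y$. The point
$\xi_{i+1}$ lies on the segment from $\xi_i$ to $y\xi_i$. Counting the walls
that meet this segment gives
\[
\ell(y_i)=\ell(x_i^{-1}x_{i+1})+\ell(x_{i+1}^{-1}yx_i).
\]
So $y_{i+1}$ is a cyclic shift of $y_i$.

The vectors $\delta_i=y\xi_i-\xi_i$ satisfy
$\delta_{i+1}=\frac13(2+\bar y)\delta_i$. Now $\bar y^d=1$, and $|2+\zeta|<3$
for every root of unity $\zeta\ne1$. Hence $\delta_i$ tends to the
$\bar y$-fixed component of $\delta_0$, which is
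$\frac1d\sum_{j=0}^{d-1}\bar y^j\delta_0=\frac1d(y^d\xi_0-\xi_0)=\nu_y$.

Take $i$ so large that every root negative on $\nu_y$ is negative on
$\delta_i$. If $a\in\Inv(y_i)$, then $x_ia$ is positive at $\xi_i$ and negative
at $y\xi_i$, so $\<x_ia,\delta_i\>>0$. Therefore
$\<a,\nu_{y_i}\>=\<x_ia,\nu_y\>\ge0$, and we can take $y'=y_i$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{bij}]
Write $y=\tw\s$ and $L=M_\l$ with $\bar y\l=\l$. The map $\psi_{L,\tw}$ is
always injective, by the following argument from \cite{GHKR}. Suppose
$m'=gmg^{-1}$ with $m,m'\in I_\l\dot yI_\l$ and $g\in I$. By the Iwahori
decomposition, $g=g_+g_0g_-$ with $g_\pm\in N_{\pm\l}(\LL)$ and $g_0\in I_\l$.
Then
\[
g=m'gm^{-1}=(m'g_+m'^{-1})(m'g_0m^{-1})(mg_-m^{-1}).
\]
Factorization in $N_\l M_\l N_{-\l}$ is unique, so $g_0=m'g_0m^{-1}$, that is,
$m'=g_0mg_0^{-1}$.

If $\tw$ is a $P$-alcove element with $M\subset L$, then $\psi_{L,\tw}$ is
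surjective by Theorem \ref{known}(a). Conversely, surjectivity gives
$IyI\subset X_\l$. So it suffices to prove, for all $y\in\tW\s$ and all
$\l\in V$, that
\begin{equation}\label{goal}
IyI\subset X_\l\ \Longrightarrow\ y\text{ is $\l$-adapted}.
\end{equation}
Suppose not. Among the $y$ for which \eqref{goal} fails for some $\l$, let
$\cb$ be the set of those of least length.

\emph{Claim. If $y\in\cb$, $s\in S^a$ and $\ell(sy)<\ell(y)$, then
$sys\in\cb$.}

Let \eqref{goal} fail for $(y,\l)$. Put $z=sy$ and $\l'=\bar s\l$, and write
$\Inv(s)=\{c\}$. By Lemma \ref{shift}, $IzI\cdot IsI\subset X_{\l'}$.

Assume first that $\ell(zs)<\ell(z)$. Then $IzI$ and $IzsI$ both lie in
$X_{\l'}$. By minimality, $z$ is a $v_1$-alcove element and $zs$ is a
$v_2$-alcove element, with $\Phi_{v_1},\Phi_{v_2}\subset\Phi_{\l'}$. We have
\[
(v_1,v_2)=(\bar zv_1,\bar z\bar sv_2)=(v_1,\bar sv_2).
\]
Since $\bar s$ is an orthogonal reflection, it must fix $v_1$ or $v_2$. Call
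this vector $v$. It is fixed by $\bar z$ and $\bar y$ too, and
$\Phi_v=\bar s\Phi_v\subset\Phi_\l$. As $\Inv(zs)\subset\Inv(z)$, in either
case $v$ pairs nonnegatively with $\Inv(zs)$. Now
\[
\Inv(y)=\{c\}\sqcup s\Inv(zs)\sqcup\{szs(c)\},
\]
and the first and last roots pair to zero with $v$. So $y$ is a $v$-alcove
element, a contradiction.

Hence $\ell(zs)=\ell(y)$ and $IzsI\subset X_{\l'}$. Moreover
\[
\Inv(zs)=\Inv(z)\sqcup\{zc\},\qquad \Inv(y)=s\Inv(z)\sqcup\{c\}.
\]
If $zs$ is a $v$-alcove element, then $\bar y$ fixes $\bar sv$ and
$\<c,\bar sv\>=\<zc,v\>$, so $y$ is an $\bar sv$-alcove element. Since $y$ is
not $\l$-adapted, $sys=zs$ is not $\l'$-adapted. This proves the Claim.

It follows that $\cb$ is stable under cyclic shifts. Indeed, let $y=xz\in\cb$
with $\ell(y)=\ell(x)+\ell(z)$, and write $x=sx'$ with $s\in S^a$ and
$\ell(x')<\ell(x)$. By the Claim, $x'(zs)\in\cb$. Its length is $\ell(y)$,
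which forces $\ell(x'zs)=\ell(x')+\ell(zs)$. Induction on $\ell(x)$ gives
$zx\in\cb$.

By Lemma \ref{average}, some $y\in\cb$ is therefore a $\nu_y$-alcove element.
This contradicts Lemma \ref{base}.
\end{proof}

\section{Fundamental elements}\label{secfund}

This section does not depend on the previous one.

\begin{proof}[Proof of Theorem \ref{fund}]
Put $y=\tw\s$.

(a) $\Rightarrow$ (c). If $\tw$ is not straight, then $y$ has a returning
inversion by Lemma \ref{str}(b). Take $n$, $b$ and $u$ as in Lemma \ref{key}.
The $(n+1)$-st powers of $u\dot y$ and $\dot y$ lie in the distinct double
cosets $Is_by^{n+1}I$ and $Iy^{n+1}I$. So these two elements of $IyI$ are not
conjugate under $I$, and $\tw$ is not fundamental.

(c) $\Rightarrow$ (b). Put $\nu=\nu_y$. By Lemma \ref{str}, $\<a,\nu\>>0$ for
every $a\in\Inv(y)$. Thus $y$ is a $\nu$-alcove element, and no wall of $M_\nu$
separates $\D$ from $y\D$. The latter means that $y$ normalizes $I_\nu$. So
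$\tw$ is $P_\nu$-fundamental.

(b) $\Rightarrow$ (a). This is Theorem \ref{known}(b).
\end{proof}

For Theorem \ref{minele} we quote three facts. The last two are needed only for
the assertion on split groups.

\begin{enumerate}
\item[(i)] Every element of $G(\LL)$ is $K$-$\s$-conjugate into $K_1\dot xK_1$
for some $x\in\tW$ that is shortest in $Wx$. This is the existence part of
\cite[Theorem 1.1(1)]{V}, with the representative $w\tau_\mu$ there replaced by
its $\s$-conjugate $x=\tau_\mu\s(w)$.
\item[(ii)] If $G$ is split, every $\s$-conjugacy class contains a lift of a
fundamental element \cite[\S13]{GHKR}.
\item[(iii)] If $G$ is split and $x,x'\in\tW$ have $\s$-conjugate lifts, then
$\nu_{x'}\in W\nu_x$ and $x'\in W^ax$. This is the invariance of the Newton and
Kottwitz points \cite{K}; see also \cite[\S1.2]{V}.
\end{enumerate}

\begin{proof}[Proof of Theorem \ref{minele}]
Since $K_1$ is normal in $K$ and contained in $I$, minimality is invariant
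under $K$-$\s$-conjugation, and lifts of fundamental elements are minimal. For
the converse, by (i) and Theorem \ref{fund} it is enough to show that $x$ is
straight whenever $x$ is shortest in $Wx$ and $\dot x$ is minimal. We repeat
the computation of Lemma \ref{key} with $K$ in place of $I$.

Put $y=x\s$. As $x$ is shortest in $Wx$, no inversion of $y$ vanishes at $0$.
Suppose that $a$ is a returning inversion, and take $n$, $b$ and $u$ as in
Lemma \ref{key}. Both $a$ and $-b$ are inversions, so $a(0)>0>b(0)$. In
particular $u\in K_1$, and $u\dot y$ is $K$-conjugate to $\dot y$.

Let $j\ge1$ be least such that $(y^{-j}a)(0)\ne0$. It exists: otherwise, as
only finitely many affine roots vanish at $0$, the orbit of $a$ would be
periodic and $a(0)$ would be $0$. If an affine root $c<0$ vanishes at $0$, then
$-c\notin\Inv(y)$, so $y^{-1}c<0$. Starting from $y^{-1}a<0$, we deduce that
$y^{-j}a<0$, and hence $(y^{-j}a)(0)<0$.

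Put $r=n+j$ and $u_i=\dot y^iu\dot y^{-i}$ for $i\in\ZZ$. Then
\[
(u\dot y)^r=(u_0\cdots u_{n-1})\,u_n\dot y^r\,(u_{1-j}\cdots u_{-1}),
\]
where the last product is empty if $j=1$. Both products in parentheses lie in
$K$. So do $U_{-b}$ and $\dot y^{-r}U_{-b}\dot y^r=U_{-y^{-j}a}$. By
\eqref{sl2}, $(u\dot y)^r\in Ks_by^rK$. But $(u\dot y)^r$ is $K$-conjugate to
$\dot y^r$. By the Cartan decomposition, the points $s_by^r(0)$ and $y^r(0)$
lie in one $W$-orbit, and so have the same distance from $0$. This is
impossible, because $b(0)<0$ and $b(y^r(0))=(y^{-j}a)(0)<0$ place $0$ and
$y^r(0)$ strictly on the same side of the wall of $b$. So $x$ is straight by
Lemma \ref{str}(b).

Now let $G$ be split, so that $\s$ acts trivially on $\tW$. By (ii), every
$\s$-conjugacy class contains minimal elements. For uniqueness it suffices to
show that fundamental elements $x,x'$ with $\s$-conjugate lifts are conjugate
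under $W$. Put $\nu=\nu_{x'}$. By (iii) we can choose $w\in W$ with
$w\nu_x=\nu$ and $w(\Phi_{\nu_x}\cap\Phi^+)\subset\Phi^+$. Then $w$ conjugates
$I_{\nu_x}$ to $I_\nu$. By the proof of Theorem \ref{fund}, both $x'$ and
$x''=wxw^{-1}$ lie in the Iwahori--Weyl group of $M_\nu$ and normalize $I_\nu$.
Such an element is determined by its translation part modulo
$\ZZ\Phi_\nu^\vee$. The translation parts of $x'$ and $x''$ are both congruent
to $\nu$ modulo $\RR\Phi^\vee_\nu$, and by (iii) they are congruent to each
other modulo $\ZZ\Phi^\vee$. Since
$\ZZ\Phi^\vee\cap\RR\Phi_\nu^\vee=\ZZ\Phi_\nu^\vee$, we get $x'=x''$.
\end{proof}

\end{document}
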